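# Chaos and a Sharp Shadowing Lemma for Semiflows That Are Only Continuous in Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The horseshoe theorem for maps of Banach spaces goes back to Hale and Lin, Steinlein and Walther, and Henry. It reaches an autonomous system when that system has a smooth Poincaré map. For flows that are only continuous in time, Li obtained a horseshoe assuming invertibility, $C^2$ smoothness, $C^3$ orbits and smooth Fenichel fibers. We remove these four assumptions and treat arbitrary semiflows of $C^1$ maps. We first give a linear condition that is necessary and sufficient for Lipschitz shadowing by all nearby systems. We then show that near a transversal homoclinic loop every complete orbit is $C^1$ in time, and that all these orbits are coded by a suspension of the Bernoulli shift. The conclusions persist under $C^1$ perturbations.

## 1. Introduction

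Shilnikov [18] described the orbits near a transversal homoclinic orbit of a finite-dimensional flow. Palmer derived horseshoe theorems from shadowing lemmas, first for maps [15] and then for flows [16]. Noninvertible maps of Banach spaces were treated by Hale and Lin [7], Steinlein and Walther [19], and Henry [10]. Their results apply to semiflows through a $C^1$ Poincaré map, which delay and parabolic equations possess. This is the route of the recent proofs of chaos for the Mackey–Glass [9] and Navier–Stokes [14] equations. The horseshoes of Lian and Young [13] also concern semiflows of parabolic type.

Lipschitz shadowing has lately been proved on attractors of Morse–Smale semigroups [1], and for generalized hyperbolic diffeomorphisms of Banach spaces [20]. The latter paper leaves semiflows open. Converse theorems for finite-dimensional flows are given in [17, 22].

For wave, transport and Schrödinger equations, the evolution operator $F^t(x)$ is not differentiable in $t$, and $DF^t(x)$ is not norm continuous in $t$. Poincaré maps are then not differentiable in general. The closest result we know in this setting is that of Li [12]. He assumes that every $F^t$ is a $C^2$ diffeomorphism, that the limit cycle and the homoclinic orbit are $C^3$ curves, and that there are $C^3$ Fenichel fibers with $C^2$ dependence on the base point. He shadows one special family of pseudo-orbits and obtains a Bernoulli shift. He notes that his argument gives no Lipschitz regularity in time.

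We assume only that each $F^t$ is $C^1$ and each orbit is continuous. We need no injectivity, compactness or bound on the unstable dimension. The results are as follows.

1. On a compact invariant set with a continuous velocity field, Lipschitz shadowing of all pseudo-orbits by all nearby systems is **equivalent** to bounded solvability of a linear equation (Theorem 5.2). For a homoclinic loop with finitely many unstable multipliers, it is equivalent to transversality (Corollary 5.3).
2. Near a hyperbolic set, every complete orbit is $C^1$ in time. Every pseudo-orbit there is shadowed by a unique orbit, with a Lipschitz bound (Theorem 6.4).
3. A transversal homoclinic loop is a hyperbolic set, with no smoothness assumed of its orbits (Proposition 4.5). It lies in a suspended horseshoe that contains **every** orbit staying close enough to the loop. The horseshoe persists under perturbation (Theorem 7.1).

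The main device is to solve the shadowing equations for all sequences of time corrections at once, and then to select one sequence by the Schauder–Tychonoff theorem. Time derivatives are taken only on the invariant set.

Several ingredients have earlier sources. Hale and Raugel [8] solve for the state first and the period afterwards in the case of one periodic orbit. The iteration in Theorem 5.2 is that of Graves [6]. Gluing local linear solutions by partitions of unity is also used in [21]. The averaging in Lemma 4.1 goes back to Bochner and Montgomery [2], and the category argument in the Appendix follows the ideas of Chernoff and Marsden [3]. Time regularity from a Fredholm condition is known from Dancer [4]; see also [11].

Sections 2 and 3 contain the assumptions and the pseudo-orbits. Section 4 studies the linearization along the homoclinic loop. Section 5 proves the Shadowing Lemma, and Section 6 proves smoothness and uniqueness of the shadowing orbit. Section 7 proves the Chaos Theorem, and Section 8 gives an example.

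## 2. The Setup

Let $X$ be a real Banach space.

- **Assumption (A1).** $F$ is a *semiflow*: the maps $F^t:X\to X$, $t\ge0$, are $C^1$, $F^0=\mathrm{id}$, $F^{t+s}=F^tF^s$, and $t\mapsto F^t(x)$ is continuous for $t>0$.

A *trajectory* is a map $u:\mathbb R\to X$ with $u(t+s)=F^s(u(t))$ for all $t$ and all $s\ge0$. The next two assumptions are used only in statements about the homoclinic loop.

- **Assumption (A2).** There is a periodic trajectory $p$ with least period $1$, after scaling time. Put $S=p(\mathbb R)$ and $q=p(0)$. The spectrum of $DF^1(q)$ meets the unit circle only at $1$, which is isolated and has a spectral projection of rank one.
- **Assumption (A3).** There is a trajectory $\xi$, not contained in $S$, with $\xi(t)-p_\pm(t)\to0$ as $t\to\pm\infty$, where $p_\pm$ are time translates of $p$.

We choose the time origins so that $p_-=p$, $p_+=p(\cdot-\theta)$ with $0\le\theta<1$, and $\xi(0)\notin S$. The *homoclinic loop* is the compact set $\Gamma=S\cup\xi(\mathbb R)$.

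Fix $\beta>0$ such that $1$ is the only spectral point of $DF^1(q)$ with $e^{-2\beta}\le|\lambda|\le e^{2\beta}$. Call a sequence *tempered* if it is $O(e^{\beta|n|})$. Tempered sequences carry the corresponding weighted supremum norm. Consider the variational equation
$$v_{n+1}=DF^1(\xi(n))\,v_n. \tag{2.1}$$
Let $E^+_m$ and $E^-_m$ consist of the values $v_m$ of its tempered solutions on $n\ge m$ and on $n\le m$, respectively. These are the usual linear descriptions of the tangent spaces to the stable and unstable manifolds of $S$. We call $\xi$ *transversal* if:

- **(T1)** $E^+_m+E^-_m=X$ for all $m$.
- **(T2)** The tempered solutions of (2.1) on $\mathbb Z$ form a space of dimension at most one.

With the usual meaning of "hyperbolic" and "transversal", the assumptions of [12] imply all of the above.

Assumption (A1) contains no uniformity in $t$. The Appendix shows that the uniformity we need is automatic.

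**Lemma 2.1.** *The maps $(t,x)\mapsto F^t(x)$ and $(t,x,w)\mapsto DF^t(x)w$ are continuous for $t>0$. Let $K$ be compact and $0<a<b$. There are $r_*>0$, $C_0\ge1$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that*
$$\|DF^t(x)\|\le C_0,\qquad \|DF^t(x)-DF^t(k)\|\le\omega(|x-k|)$$
*for $t\in[a,b]$, $k\in K$ and $|x-k|\le r_*$.*

We fix these constants for $[a,b]=[\frac12,4]$. Write $\mathcal N_r=\{x:\operatorname{dist}(x,K)\le r\}$. For a second semiflow $G$, put
$$\rho(G)=\sup\big\{|G^t(x)-F^t(x)|+\|DG^t(x)-DF^t(x)\|:\ t\in[\tfrac12,4],\ x\in\mathcal N_{r_*}\big\}.$$
Constants denoted by $C$ depend only on $F$ and $K$.

**Definition 2.2.** A compact set $K$ is *regular* if each of its points lies on a trajectory in $K$, all trajectories $u$ in $K$ are differentiable, and the velocity $e(u(t))=u'(t)$ is continuous on $K$.

The velocity is well defined, since $e(k)$ is the right derivative of $F^t(k)$ at $t=0$. The chain rule gives $DF^t(k)e(k)=e(F^t(k))$.

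Along a trajectory $u$ in a regular set, put $A_n=DF^1(u(n))$ and $e_n=e(u(n))$. Consider
$$v_{n+1}-A_nv_n-\sigma_ne_{n+1}=g_n,\qquad v_n\in X,\quad\sigma_n\in\mathbb R. \tag{2.2}$$
The *size* of $(v,\sigma)$ is $\sup_n\max(|v_n|,|\sigma_n|)$. We use two conditions.

- **(B)** There is $M$ such that, along every trajectory in $K$ and for every bounded $g$, equation (2.2) has a solution of size at most $M\sup|g_n|$.
- **(U)** Along every trajectory in $K$, each bounded solution with $g=0$ has $v_n\in\mathbb Re_n$ for all $n$.

A regular set is *hyperbolic* if $e$ does not vanish on it and both (B) and (U) hold.

## 3. The Pseudo-Orbits

**Definition 3.1.** A *$\delta$-pseudo-orbit* of $F$ is a sequence $(x_n,t_n)_{n\in\mathbb Z}$ with $t_n\in[1,2]$ and $|x_{n+1}-F^{t_n}(x_n)|\le\delta$. It is called *wide* if we only require $t_n\in[\frac12,3]$. A trajectory $y$ *$\epsilon$-shadows* it if there are times $T_n$ with
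$$|y(T_n)-x_n|\le\epsilon,\qquad |T_{n+1}-T_n-t_n|\le\epsilon .$$

The following notion adapts the bi-shadowing of [5].

**Definition 3.2.** A *$\delta$-perturbation* is a sequence of continuous maps $(t,x)\mapsto G_n^t(x)$ on $[\frac12,3]\times\mathcal N_{r_*}$ such that $G_n^t-F^t$ has supremum norm and Lipschitz constant at most $\delta$ on every ball of radius $r_*$ centered in $K$.

The set $K$ has the *Lipschitz bi-shadowing property* if there are $L,\delta_0>0$ such that the following holds for $\delta\le\delta_0$. For every $\delta$-pseudo-orbit $(k_n,t_n)$ in $K$ and every $\delta$-perturbation, there are $y_n$ and $s_n$ with
$$y_{n+1}=G_n^{t_n+s_n}(y_n),\qquad |y_n-k_n|\le L\delta,\qquad |s_n|\le L\delta. \tag{3.1}$$

If $G_n=G$ is a semiflow with $\rho(G)\le\delta$, then (3.1) gives a trajectory of $G$ that $L\delta$-shadows the pseudo-orbit.

Along a wide pseudo-orbit $(k_n,t_n)$ in a regular set $K$, we write $A_n=DF^{t_n}(k_n)$ and $e_n=e(k_n)$. Choose a trajectory $u$ in $K$ with $u(T_i)=k_i$, and put $T_{n+1}=T_n+t_n$. For fixed $N$, Lemma 2.1 and induction give
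$$\|A_n-DF^{t_n}(u(T_n))\|+|e_n-u'(T_n)|\to0\quad\text{as }\delta\to0,\qquad i\le n\le i+N. \tag{3.2}$$
The convergence is uniform in $i$ and in the pseudo-orbit. It holds in operator norm because both derivatives use the same time $t_n$.

**Definition 3.3.** Assume (A2) and (A3), and let $j$ be a large integer.

- *Loop-0* is $\eta_0(t)=p(t)$, $0\le t\le R_0=1$. We sample it by the point $q$, with step $1$.
- *Loop-1* is $\eta_1(t)=\xi(t-j)$, $0\le t\le R_1=2j+\theta$. We sample it by the $2j$ points $q,\xi(1-j),\dots,\xi(j-1)$, with steps $1,\dots,1,1+\theta$.

Let $\Sigma=\{0,1\}^{\mathbb Z}$, with the product topology and the shift $(\chi a)_k=a_{k+1}$. For $a\in\Sigma$, the pseudo-orbit $\eta_a$ is the concatenation of the samples of the loops $a_k$, with Loop-$a_0$ starting at index $0$.

## 4. Time Derivatives and the Linear Equation

The first lemma shows that one convergent sequence of secants is enough for differentiability.

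**Lemma 4.1 (Secant Lemma).** *Let $u$ be a trajectory. Suppose that $h_i\downarrow0$, that $m_i\ne0$ are real, and that*
$$\big(u(n+h_i)-u(n)\big)/m_i\to w_n\quad\text{for all integers }n\le n_0,$$
*where the $w_n$ are not all zero. Then $u$ is $C^1$, and $u'(n)=cw_n$ for $n\le n_0$, with $c$ constant.*

*Proof.* Differentiability of $F^1$ gives $w_{n+1}=DF^1(u(n))w_n$. Hence $w_{n+1}\neq0$ for all sufficiently negative $n$. Fix such an $n$. For $a>0$, continuity of $u$ gives
$$\frac1{h_i}\int_1^{1+a}\big[u(n+t+h_i)-u(n+t)\big]\,dt\ \to\ u(n+1+a)-u(n+1).$$
By Lemma 2.1, the left side equals
$$\frac{m_i}{h_i}\Big(\int_1^{1+a}DF^t(u(n))w_n\,dt+o(1)\Big).$$
The integrand is continuous and equals $w_{n+1}$ at $t=1$, so the integral is nonzero for small $a$. Thus $m_i/h_i$ has a finite limit $c$. For every $a>0$ we now have
$$u(n+1+a)-u(n+1)=c\int_1^{1+a}DF^t(u(n))w_n\,dt.$$
Since $n$ can be arbitrarily negative, the lemma follows. $\square$

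**Lemma 4.2 (Change of grid).** *Let $u$ be a trajectory in a regular set, and let $t_n=T_{n+1}-T_n\in[\frac12,3]$. If (B) or (U) holds along $u$, then it also holds for the coefficients $A_n=DF^{t_n}(u(T_n))$ and $e_n=u'(T_n)$. The constant $M$ is replaced by $M_1=C(M+1)$.*

*Proof.* Put $\Phi(t,s)=DF^{t-s}(u(s))$. Define integers $\mu(n)$ and $\nu(n)$ by $\mu(n)-T_{n+1}\in[1,2)$ and $T_n-\nu(n)\in[1,2)$. Given $g$, let $(\hat v,\hat\sigma)$ be the solution supplied by (B) on the integer grid for the forcing
$$\hat g_{l-1}=\sum_{\mu(m)=l}\Phi(l,T_{m+1})g_m.$$
Put
$$v_n=\Phi(T_n,\nu(n))\hat v_{\nu(n)}+\sum_{m<n,\ \mu(m)>\nu(n)}\Phi(T_n,T_{m+1})g_m,\qquad \sigma_n=\sum_{\nu(n)\le l<\nu(n+1)}\hat\sigma_l .$$
Substitution, using $\Phi(t,s)u'(s)=u'(t)$, gives (2.2). Each sum has a bounded number of terms, and each time difference is $0$ or lies in $[\frac12,4]$. This proves (B).

For (U), let $(v,\sigma)$ be a bounded homogeneous solution on the grid $T_n$. Let $n(l)$ be the largest $n$ with $T_n\le l-1$. Then $\hat v_l=\Phi(l,T_{n(l)})v_{n(l)}$, with suitable bounded $\hat\sigma$, is a bounded homogeneous solution on the integer grid. So $\hat v_l\in\mathbb Ru'(l)$. For $T_n\ge l$, the vector $v_n$ differs from $\Phi(T_n,l)\hat v_l$ by a multiple of $e_n$. $\square$

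For the rest of this section we assume (A2) and (A3). Put $\mathcal M_\pm=DF^1(p_\pm(0))$. These operators are products of the same two factors in opposite orders. They therefore have the same nonzero spectrum, and isomorphic center and unstable spectral subspaces.

**Lemma 4.3.** *The trajectory $p$ is $C^1$, and $p'$ does not vanish.*

*Proof.* Let $w_h=(p(h)-q)/|p(h)-q|$. Since $F^1$ fixes $S$ pointwise, $(\mathcal M_--I)w_h\to0$ as $h\downarrow0$. The operator $\mathcal M_--I$ is invertible on a closed complement of its one-dimensional kernel. So a subsequence of $w_h$ converges to a unit vector, and Lemma 4.1 applies. If $p'$ vanished once, it would vanish at all later times, and $p$ would be constant. $\square$

Put $e_\pm=p_\pm'(0)$. The spectral projection of $\mathcal M_\pm$ at $1$ has the form $v\mapsto\ell_\pm(v)e_\pm$.

**Lemma 4.4.** *Let $z_n\in\ker\ell_\pm$ be tempered. Suppose that $|z_{n+1}-\mathcal M_\pm z_n|\le o(|z_n|)+\gamma_n$ as $n\to\pm\infty$, where $\gamma_n\to0$. Then $z_n\to0$. If $\gamma_n=0$, then $z_n=O(e^{-\beta|n|})$. Moreover,*
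$$|\xi(t)-p_\pm(t)|\le Ce^{-\beta|t|}\qquad\text{for }\pm t\ge0. \tag{4.1}$$

*Proof.* Work on a distant half-line with endpoint $m$. The operator $\mathcal M_\pm$ is hyperbolic on $\ker\ell_\pm$, so variation of constants gives
$$|z_n|\le Ce^{-2\beta|n-m|}|z_m|+C\sum_l e^{-2\beta|n-l|}\,|z_{l+1}-\mathcal M_\pm z_l|.$$
The numbers $b_n=\sup_le^{-\beta|n-l|}|z_l|$ are finite. For large $|m|$ they satisfy
$$b_n\le Ce^{-\beta|n-m|}|z_m|+\tfrac12b_n+C\sup_le^{-\beta|n-l|}\gamma_l .$$
This proves the first two claims.

By Lemma 4.3, we can choose $c_n\to0$ with $z_n=\xi(n)-p_\pm(c_n)\in\ker\ell_\pm$. Then
$$z_{n+1}=\mathcal M_\pm z_n+o(|z_n|)+(c_n-c_{n+1})(e_\pm+o(1)).$$
Applying $\ell_\pm$ gives $c_n-c_{n+1}=o(|z_n|)$. Hence $z_n$, and then $c_n$, are $O(e^{-\beta|n|})$. Lemma 2.1 extends the bound to real times. $\square$

In particular, $\eta_a$ is a $Ce^{-\beta j}$-pseudo-orbit in $\Gamma$.

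**Proposition 4.5.**

1. *If the unstable spectral subspace of $DF^1(q)$ is finite-dimensional, then $\xi$ is $C^1$, and (T1) implies (T2).*
2. *If $\xi$ is transversal, then $\xi$ is $C^1$.*
3. *If $\xi$ is differentiable, then $\Gamma$ is regular, $e\ne0$ on $\Gamma$, (T1) is equivalent to (B), and (T2) implies (U).*

*Hence a transversal homoclinic loop is a hyperbolic set.*

*Proof.* Write $A_n=DF^1(\xi(n))$. Then $A_n\to\mathcal M_\pm$ in norm as $n\to\pm\infty$.

*Step 1: half-lines.* Let $P^{cs}$ be the center-stable projection of $\mathcal M_+$. Consider, on tempered sequences indexed by $n\ge m$, the map
$$v\mapsto\big((v_{n+1}-B_nv_n)_{n\ge m},\ P^{cs}v_m\big). \tag{4.2}$$
For $B_n=\mathcal M_+$, variation of constants shows that it is an isomorphism onto the product of the tempered sequences and $P^{cs}X$. It remains so, with uniformly bounded inverse, when $\sup\|B_n-\mathcal M_+\|$ is small. The same holds on $n\le-m$ with the center-unstable projection of $\mathcal M_-$. Fix $m$ large enough that both statements apply to all coefficients near $A_n$.

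Under (T1), the operator $v\mapsto(v_{n+1}-A_nv_n)$ is onto on tempered sequences over $\mathbb Z$. To see this, solve on both half-lines, continue the left solution up to $m$, and remove the mismatch at $m$ using (T1).

*Step 2: statements 1 and 2.* The operator $v\mapsto(v_{n+1}-A_nv_n)$ is onto with finite-dimensional kernel. In case 1 this holds over $n\le-m$, and in case 2 over $\mathbb Z$.

On that index set, divide the sequence $\xi(n+h)-\xi(n)$ by its tempered norm. This norm is nonzero, because $\xi$ is not periodic. Since $\xi$ is uniformly continuous, Lemma 2.1 shows that the images of these unit vectors tend to zero as $h\downarrow0$. By the open mapping theorem, their distance to the kernel tends to zero. A subsequence therefore converges to a unit vector, and Lemma 4.1 applies.

Suppose the unstable dimension is $\kappa<\infty$. By Step 1, the tempered solutions of (2.1) on $n\le m$ form a space of dimension $\kappa+1$, and $E_m^+$ has codimension $\kappa$. Under (T1), the map $v\mapsto v_m+E^+_m$ is onto $X/E_m^+$. Its kernel thus has dimension one, which is (T2).

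*Step 3: regularity of $\Gamma$.* Let $\xi$ be differentiable. Its difference quotients solve $w_{n+1}=B_nw_n$, where $B_n$ is the mean of $DF^1$ over the segment from $\xi(n)$ to $\xi(n+h)$. The uniform bound in Step 1 shows, as $h\to0$, that $\xi'(n)$ is tempered.

Write $\xi'(n)=z_n+c_ne_\pm$ with $z_n\in\ker\ell_\pm$. Put $Jv=\int_1^{3/2}DF^t(p_\pm(0))v\,dt$. Then
$$J\xi'(n)+o(|\xi'(n)|)=\xi(n+\tfrac32)-\xi(n+1)\ \to\ p_\pm(\tfrac12)-p_\pm(0)=Je_\pm\ne0 .$$
Hence $|c_n-1|\le C|z_n|+o(1)$. Equation (2.1) now gives $z_{n+1}-\mathcal M_\pm z_n=o(|z_n|)+o(1)$. By Lemma 4.4, $z_n\to0$, and so $\xi'(n)\to e_\pm$.

Since $\xi'(n+t)=DF^t(\xi(n))\xi'(n)$, the derivative $\xi'$ is continuous and $\xi'(t)-p_\pm'(t)\to0$. Thus $e$ is continuous on $\Gamma$. It cannot vanish, since $\xi$ is not eventually constant.

If $\xi(t)=\xi(t')$ with $t\ne t'$, that point is periodic and hence lies in $S$. So each point of $\Gamma\setminus S$ has exactly one past in $\Gamma$. The trajectories in $\Gamma$ are therefore the translates of $p$ and $\xi$, and $\Gamma$ is regular.

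*Step 4: (B) and (U).* By Lemma 4.2 and the open mapping theorem, it suffices to treat $p$ and $\xi$ themselves, without tracking constants. Along $p_\pm$, both conditions follow from hyperbolicity of $\mathcal M_\pm$ on $\ker\ell_\pm$.

Surjectivity is an open condition. So along $\xi$, equation (2.2) has bounded solutions on distant half-lines. Under (T1), their mismatch at $m$ can be removed by tempered half-line solutions $v$ of (2.1). We must replace each such $v$ by a bounded solution.

Write $v_n=z_n+c_ne_n$, with $z_n\in\ker\ell_\pm$ for large $|n|$, and with $c_n=0$ for the remaining indices, including $m$. Then
$$z_{n+1}-A_nz_n=(c_n-c_{n+1})e_{n+1}.$$
Applying $\ell_\pm$ gives $c_n-c_{n+1}=o(|z_n|)$, so $z_n\to0$ by Lemma 4.4. Thus $(z_n,c_n-c_{n+1})$ is a bounded homogeneous solution of (2.2) with $z_m=v_m$. This proves (B).

Finally, let $(v,\sigma)$ be a bounded solution of (2.2), and choose $c_n$ with $c_{n+1}-c_n=\sigma_n$. Then $w_n=v_n-c_ne_n$ is tempered and $w_{n+1}-A_nw_n=g_n$. Taking $g$ supported at a single index shows that (B) implies (T1). Taking $g=0$ shows that (T2) implies (U), because $(e_n)$ is a nonzero tempered solution of (2.1). $\square$

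## 5. Shadowing Lemma

**Lemma 5.1 (Gluing).** *Let $N\ge16M'$. Suppose that for every $i\in\mathbb Z$ there are $(v^i_n,\sigma^i_n)_{i\le n\le i+N}$, of size at most $M'$, that satisfy (2.2) for $i\le n<i+N$ with error at most $\frac18$. Then*
$$(v_n,\sigma_n)=\frac1N\sum_{i=n-N+1}^{n}(v_n^i,\sigma_n^i)$$
*has size at most $M'$ and satisfies (2.2) for all $n$ with error at most $\frac14$.*

*Proof.* Average the $n$-th equation over $n-N+1\le i\le n$. The average of the $v^i_{n+1}$ differs from $v_{n+1}$ by $(v_{n+1}^{n+1}-v_{n+1}^{n-N+1})/N$, whose norm is at most $\frac18$. $\square$

**Theorem 5.2 (Shadowing Lemma).** *A regular set $K$ has the Lipschitz bi-shadowing property if and only if it satisfies (B). In that case, if the pseudo-orbit and the perturbation have a common period in $n$, then $(y_n,s_n)$ can be chosen with that period.*

*Proof.* **Sufficiency.** Take $M_1$ from Lemma 4.2, fix $N\ge16M_1$, and put $L=6M_1$. Let $\delta$ be small, and give
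$$Q=[-L\delta,L\delta]^{\mathbb Z}$$
the product topology. This set is compact, convex and metrizable.

Let $\mathcal Y$ be the Banach space of uniformly bounded sequences of continuous maps $(v_n,\sigma_n):Q\to X\times\mathbb R$. Let $\mathcal Z$ be the corresponding space of maps into $X$. Define $\mathcal L:\mathcal Y\to\mathcal Z$, and define $\Psi$ on the closed ball of radius $L\delta$ in $\mathcal Y$, by
$$\mathcal L(v,\sigma)_n(s)=v_{n+1}(s)-DF^{t_n+s_n}(k_n)v_n(s)-\sigma_n(s)e_{n+1},$$
$$\Psi(v,\sigma)_n(s)=k_{n+1}+v_{n+1}(s)-G_n^{t_n+s_n}\big(k_n+v_n(s)\big)-\big(\sigma_n(s)-s_n\big)e_{n+1}.$$
Both take values in $\mathcal Z$, by Lemma 2.1 and the continuity of $G_n$. Uniform continuity of $e$ on $K$ gives
$$F^{t_n+s_n}(k_n)-F^{t_n}(k_n)-s_ne_{n+1}=o(\delta).$$
Consequently, for small $\delta$,
$$\|\Psi(0)\|\le3\delta,\qquad \operatorname{Lip}(\Psi-\mathcal L)\le\delta+\omega(L\delta)\le\frac1{4M_1}. \tag{5.1}$$

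We claim that for each $g\in\mathcal Z$ there is $\zeta\in\mathcal Y$ with
$$\|\zeta\|\le M_1\|g\|,\qquad\|\mathcal L\zeta-g\|\le\tfrac14\|g\|. \tag{5.2}$$

Let $\|g\|=1$, and fix $i\in\mathbb Z$ and $s\in Q$. The sequence $(k_n,t_n+s_n)$ is a wide $O(\delta)$-pseudo-orbit. Apply Lemma 4.2, with forcing $g(s)$, to the trajectory associated with it in (3.2). We obtain vectors and numbers of size at most $M_1$. For small $\delta$, independent of $i$, $s$ and $g$, they solve the equations $\mathcal L(v,\sigma)_n(s)=g_n(s)$, $i\le n<i+N$, with error less than $\frac18$.

Only finitely many vectors are involved. By the strong continuity in Lemma 2.1, the same vectors and numbers work for all $s'$ near $s$. A finite partition of unity on $Q$ therefore gives continuous functions $(v^i_n,\sigma^i_n)$ with the same size and error bounds on all of $Q$. Lemma 5.1 yields (5.2).

Now put $z_0=0$ and $z_{l+1}=z_l-\zeta_l$, where $\zeta_l$ is given by (5.2) for $g=\Psi(z_l)$. By (5.1) and (5.2),
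$$\|\Psi(z_{l+1})\|\le\tfrac12\|\Psi(z_l)\|,\qquad \sum_l\|\zeta_l\|\le6M_1\delta=L\delta.$$
So the iterates stay in the ball and converge to a zero $(v,\sigma)$ of $\Psi$.

The map $s\mapsto\sigma(s)$ is continuous from $Q$ to $Q$. By the Schauder–Tychonoff theorem it has a fixed point $s$. Then $y_n=k_n+v_n(s)$ satisfies (3.1).

For periodic data, restrict $Q$, $\mathcal Y$ and $\mathcal Z$ to sequences of the given period, and choose the local solutions periodically in $i$.

**Necessity.** Fix a trajectory $u$ in $K$ and a sequence with $|g_n|\le1$. Apply (3.1) to the exact orbit $(u(n),1)$ and to $G_n^t=F^t+\delta g_n$. Then $v_n=(y_n-u(n))/\delta$ and $\sigma_n=s_n/\delta$ have size at most $L$.

Fix a finite window $i\le n\le i+N$. Put $T_{i-1}=i-1$ and $T_{n+1}=T_n+1+s_n$, and let $\Phi$ be as in Lemma 4.2. As $\delta\to0$ we have $T_n\to n$, and Lemma 2.1 gives
$$v_n=\Phi(T_n,T_{n-1})v_{n-1}+\sigma_{n-1}e_n+g_{n-1}+o(1)$$
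on the window. To return to the integer grid, put $\tilde v_n=\Phi(n,T_{n-1})v_{n-1}+g_{n-1}$. Then
$$\begin{aligned}\tilde v_{n+1}-A_n\tilde v_n-g_n&=\Phi(n+1,T_n)\big(\sigma_{n-1}e_n+g_{n-1}+o(1)\big)-A_ng_{n-1}\\&=\sigma_{n-1}e_{n+1}+o(1).\end{aligned}$$
The last step uses strong continuity only on the fixed vectors $e_n$ and $g_{n-1}$.

Thus every finite window has approximate solutions of size at most $M'=C_0L+1$, with arbitrarily small error. Lemma 5.1 gives a solution on $\mathbb Z$ with error at most $\frac14$. Repeating the construction on the error and summing gives (B) with $M=2M'$. $\square$

Theorem 5.2 assumes no invariant splitting, and it allows equilibria in $K$. Combining it with Proposition 4.5 gives the following.

**Corollary 5.3.** *Assume (A1)–(A3), and suppose that $\xi$ is differentiable. This is automatic if the unstable spectral subspace is finite-dimensional. Then $\Gamma$ has the Lipschitz bi-shadowing property if and only if (T1) holds. In that case, for large $j$, every $\eta_a$ is $Ce^{-\beta j}$-shadowed by a trajectory, which can be chosen periodic if $a$ is periodic.*

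## 6. Smoothness and Uniqueness of the Shadowing Orbit

In this section $K$ is hyperbolic and $r$ is small. The symbol $o(1)$ denotes a quantity that tends to zero with $r$, uniformly in all other data.

For each $k\in K$, fix a functional $\ell_k$ with $\ell_k(e(k))=1$ and $\|\ell_k\|=1/|e(k)|$. Along a pseudo-orbit in $K$, write
$$\ell_n=\ell_{k_n},\qquad [v]_n=\operatorname{dist}(v,\mathbb Re_n),\qquad\|v\|_\gamma=\sup_ne^{-\gamma|n|}|v_n| .$$
Note that $|v-\ell_n(v)e_n|\le2[v]_n$.

**Lemma 6.1.** *There is $\alpha>0$ such that, along every wide $r$-pseudo-orbit in $K$, for $0\le\gamma\le\alpha$ and $\|v\|_\gamma<\infty$,*
$$\big\|(v_n-\ell_n(v_n)e_n)\big\|_\gamma\le C\big\|([v_{n+1}-A_nv_n]_{n+1})\big\|_\gamma+o(1)\|v\|_\gamma .$$

*Proof.* First let the pseudo-orbit be exact and let $v$ be bounded. Choose $\sigma_n$ to minimize $|g_n|$ in (2.2). Subtract the solution supplied by (B), and apply (U) to the difference, both through Lemma 4.2. This gives
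$$\sup_n[v_n]_n\le M_1\sup_n[v_{n+1}-A_nv_n]_{n+1}.$$

Fix $N\ge2M_1$, and apply this to the sequence $\max(0,1-|n-i|/N)\,v_n$. Using (3.2) to pass from exact orbits to pseudo-orbits, we obtain
$$[v_i]_i\le M_1\max[v_{n+1}-A_nv_n]_{n+1}+\tfrac12\max[v_n]_n+o(1)\max|v_n|,$$
where the maxima are over $|n-i|\le N+1$. Choose $\alpha$ with $e^{\alpha(N+1)}\le\frac32$. Multiply by $e^{-\gamma|i|}$, take the supremum, and absorb the middle term. $\square$

**Proposition 6.2.** *If $\rho(G)\le r$, then every trajectory $y$ of $G$ in $\mathcal N_r$ is $C^1$. Moreover, $y'(t)=e(k)+o(1)$ whenever $k\in K$ and $|y(t)-k|\le r$.*

*Proof.* We may take $t=0$. Choose $k_n\in K$ with $|y(n)-k_n|\le r$ and $k_0=k$. Then $(k_n,1)$ is a $Cr$-pseudo-orbit of $F$.

Suppose that $w_{n+1}=B_nw_n+g_n$, where $\sup\|B_n-A_n\|=o(1)$, $\|w\|_\gamma<\infty$ and $\gamma\in\{\alpha/2,\alpha\}$. Put $c_n=\ell_n(w_n)$. Lemma 6.1 gives
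$$\|(w_n-c_ne_n)\|_\gamma\le C\|g\|_\gamma+o(1)\|w\|_\gamma. \tag{6.1}$$
Since $B_ne_n=e_{n+1}+o(1)$, applying $\ell_{n+1}$ to the equation shows that $(c_{n+1}-c_n)$ obeys the same bound. Summing a geometric series from $0$ to $n$ and absorbing, we get
$$\|w\|_\gamma\le C\big(|\ell_0(w_0)|+\|g\|_\gamma\big). \tag{6.2}$$

For $0<h\le r$, the differences
$$y(n+h)-y(n)=G^{1+h}(y(n-1))-G^1(y(n-1))$$
are bounded by $Cr$. They solve $w_{n+1}=B^h_nw_n$, where $B_n^h$ is the mean of $DG^1$ over the segment from $y(n)$ to $y(n+h)$. Put $m_h=\ell_0(y(h)-y(0))$. If $m_h=0$, then $y$ has period $h$, by (6.2).

Fix $a\in(0,1]$ such that $\Delta(k)=F^{1+a}(k)-F^1(k)$ is bounded away from zero on $K$. Since $y(1+a)-y(1)=\Delta(k_0)+o(1)$, the trajectory $y$ is not constant. Hence $m_h\ne0$ for all small $h$.

Put $w^h_n=(y(n+h)-y(n))/m_h$. By (6.1) and (6.2),
$$\|w^h\|_{\alpha/2}\le C,\qquad w_0^h=e_0+o(1).$$
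For each $n$, $B^h_n\to B^0_n=DG^1(y(n))$ as $h\downarrow0$. The bound in the stronger norm $\|\cdot\|_{\alpha/2}$ then shows that $g^h_n=(B_n^h-B_n^0)w_n^h$ satisfies $\|g^h\|_\alpha\to0$. Apply (6.2), with coefficients $B^0_n$, to $w^h-w^{h'}$:
$$\|w^h-w^{h'}\|_\alpha\le C\big(\|g^h\|_\alpha+\|g^{h'}\|_\alpha\big).$$
So $w^h$ converges to some $w$ with $\ell_0(w_0)=1$.

By Lemma 4.1 for $G$, the trajectory $y$ is $C^1$ and $y'(0)=cw_0$. Finally,
$$\Delta(k_0)+o(1)=y(1+a)-y(1)=c\int_1^{1+a}DG^t(y(0))w_0\,dt=c\big(\Delta(k_0)+o(1)\big).$$
Hence $c=1+o(1)$. $\square$

**Lemma 6.3 (Comparison).** *Let $\rho(G)\le r$. Suppose that a trajectory $y$ of $G$ $r$-shadows a wide $r$-pseudo-orbit $(k_n,t_n)$ in $K$, with times $T_n$. Let $|x_n-k_n|\le r$, and put $d_n=x_{n+1}-G^{t_n}(x_n)$. Then each $T_n$ can be moved by at most $C|x_n-y(T_n)|$ so that*
$$\ell_n(x_n-y(T_n))=0. \tag{6.3}$$
*Once (6.3) holds,*
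$$|x_n-y(T_n)|+|T_{n+1}-T_n-t_n|\le C\sup_me^{-\alpha|n-m|}|d_m|. \tag{6.4}$$

*Proof.* The intervals $T_n+[\frac12,4]$ cover $\mathbb R$, so $y$ lies in $\mathcal N_{Cr}$. By Proposition 6.2, $y'$ is bounded, and $\ell_n(y'(t))\ge\frac12$ on an interval of fixed length around $T_n$. This proves the first claim.

Put $v_n=x_n-y(T_n)$ and $\sigma_n=T_n+t_n-T_{n+1}$. Then
$$\begin{aligned}v_{n+1}&=d_n+\big[G^{t_n}(x_n)-G^{t_n}(y(T_n))\big]+\big[y(T_n+t_n)-y(T_{n+1})\big]\\&=d_n+(A_n+o(1))v_n+\sigma_n(e_{n+1}+o(1)).\end{aligned}$$
Thus $|\sigma_n|\le C(|v_n|+|v_{n+1}|+|d_n|)$. Since $\ell_n(v_n)=0$, Lemma 6.1 gives $\|v\|_\alpha\le C\|d\|_\alpha+o(1)\|v\|_\alpha$. This proves (6.4) at $n=0$, and a shift of indices gives the general case. $\square$

**Theorem 6.4.** *Let $K$ be hyperbolic. There are $r_0,\epsilon_0,L_0>0$ such that the following hold for every semiflow $G$ with $\rho(G)\le r_0$.*

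1. *Every trajectory of $G$ in $\mathcal N_{r_0}$ is $C^1$ in time.*
2. *Every $\delta$-pseudo-orbit of $G$ in $\mathcal N_{r_0}$, with $\delta\le r_0$, is $L_0\delta$-shadowed by a $C^1$ trajectory of $G$.*
3. *Two trajectories of $G$ that $\epsilon_0$-shadow the same such pseudo-orbit are time translates of each other.*

*Proof.* Statement 1 is Proposition 6.2.

For statement 2, let $(x_n,t_n)$ be the pseudo-orbit, and choose $k_n\in K$ with $|x_n-k_n|\le r_0$. Then $(k_n,t_n)$ is a $Cr_0$-pseudo-orbit of $F$. By Theorem 5.2, a trajectory of $G$ shadows it within $Cr_0$. Lemma 6.3 improves the distance to $(x_n,t_n)$ to $C\delta$.

For statement 3, let $\tilde y$ be the second trajectory, with times $\tilde T_n$. Apply Lemma 6.3 to the points $\tilde y(\tilde T_n)$ and the steps $\tilde T_{n+1}-\tilde T_n$. All the errors $d_n$ vanish. So, after the adjustment (6.3), $y(T_n)=\tilde y(\tilde T_n)$ and $T_n-\tilde T_n$ is constant. $\square$

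## 7. Chaos

Take $K=\Gamma$. A point can have several pasts under a semiflow, so we code trajectories. On $C(\mathbb R,X)$ we use the translations $\Theta^ty=y(\cdot+t)$ and the metric
$$D(y,\tilde y)=\sum_{i\ge1}2^{-i}\min\Big(1,\max_{|t|\le i}|y(t)-\tilde y(t)|\Big).$$
For continuous $R:\Sigma\to(0,\infty)$, the *suspension* $\Sigma_R$ is $\Sigma\times\mathbb R$ with $(a,t+R(a))$ identified with $(\chi a,t)$. Its flow is translation in $t$.

**Theorem 7.1 (Chaos Theorem).** *Assume (A1)–(A3), and let $\xi$ be transversal. Let $j$ be sufficiently large, and let $G$ be a semiflow with $\rho(G)\le e^{-\beta j}$, for instance $G=F$. There are $C^1$ trajectories $y_a$ of $G$, $a\in\Sigma$, and a continuous function $R>0$, with the following properties.*

1. *We have $y_{\chi a}=\Theta^{R(a)}y_a$. For $0\le t\le R_{a_0}$,*
$$|R(a)-R_{a_0}|+|y_a(t)-\eta_{a_0}(t)|\le Cje^{-\beta j}.$$
2. *The map $(a,t)\mapsto\Theta^ty_a$ is a homeomorphism of $\Sigma_R$ onto a compact set $\mathcal H$ of trajectories. It conjugates the suspension flow to time translation.*
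3. *There is $r_j>0$, independent of $G$, such that if $\rho(G)\le r_j$, then every trajectory of $G$ in $\mathcal N_{r_j}$ belongs to $\mathcal H$.*
4. *If the maps $G^t$ are injective, then $a\mapsto y_a(0)$ is a homeomorphism onto a Cantor set $\Lambda\subset q+\ker\ell_q$. It conjugates $\chi$ to the first return map of $\Lambda$.*

*Proof.* **Construction.** The set $\Gamma$ is hyperbolic by Proposition 4.5. By (4.1) and Theorem 6.4, $\eta_a=(k_n,t_n)$ is $Ce^{-\beta j}$-shadowed by a trajectory $y_a$ of $G$. Normalize it and its times $T_n^a$ by
$$\ell_n(y_a(T^a_n)-k_n)=0,\qquad T_0^a=0.$$
By (6.4), these conditions determine the shadowing trajectory and its times.

Let $R(a)$ be the time $T^a_n$ at which Loop-$a_1$ starts. Uniqueness gives $y_{\chi a}=\Theta^{R(a)}y_a$. A loop has at most $2j$ steps, so the time errors within it add up to at most $Cje^{-\beta j}$. The bound on $y_a'$, Lemma 2.1 and (4.1) now give statement 1.

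**Continuity.** Suppose that $\eta_a$ and $\eta_b$ agree for $|n|\le N+1$. Form a sequence from the points and time gaps of $y_b$ for $|n|\le N$, and from those of $y_a$ for the other indices. It satisfies (6.3) relative to $y_a$, and its errors vanish except at $n=-N-1$ and $n=N$.

By (6.4), the $n$-th points and time gaps of $y_a$ and $y_b$ differ by at most $Ce^{-\alpha(N-|n|)}$ for $|n|\le N$. Since $G$ is jointly continuous, $R(a)$ and $y_a$ depend continuously on $a$.

**Injectivity.** In this step $o(1)$ refers to $j\to\infty$. Suppose $y=\Theta^ty_a=\Theta^{t'}y_b$. Statement 1 gives two partitions $(\tau_k)$ and $(\tau'_l)$ of $\mathbb R$. On their intervals, $y$ follows the loops of $a$ and of $b$, respectively, up to $o(1)$.

The point $\xi(0)$ is not in $S$, and $\xi$ visits it only at time $0$. So $y(s)=\xi(0)+o(1)$ forces $s=\tau_k+j+o(1)$ for some $k$ with $a_k=1$, and likewise for $b$. The Loop-1 intervals of the two partitions therefore agree up to $o(1)$.

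It follows that a point $\tau_l'$ in a Loop-1 interval of the first partition is within $o(1)$ of an endpoint. If instead $\tau'_l$ lies in a Loop-0 interval $[\tau_k,\tau_{k+1}]$, then $p(\tau'_l-\tau_k)=q+o(1)$. Since the least period is $1$, the same conclusion holds.

Thus each $\tau'_l$ is within $o(1)$ of some $\tau_k$. Both are zeros of $\ell_q(y(s)-q)$, which is strictly increasing on an interval of fixed length around $\tau_k$. Hence they are equal. By symmetry the partitions coincide, and the lengths of their intervals determine the symbols. So $(a,t)$ and $(b,t')$ are the same point of $\Sigma_R$.

Since $\Sigma_R$ is compact, statement 2 follows. If the maps $G^t$ are injective, a trajectory is determined by its value at $0$. This gives statement 4.

**Completeness.** Now fix $j$, and let $o(1)$ refer to $r\to0$. Let $\mathcal K$ be the compact set of trajectories of $F$ in $\Gamma$. Consider its compact subset
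$$\Xi=\{p\}\cup\{\Theta^{-i}\xi:\ i\ge j\}\cup\{\Theta^{i+\theta}\xi:\ i\ge j\},\qquad i\in\mathbb Z.$$
Give the isolated point $\Theta^{-j}\xi$ the label $1$, and all other points the label $0$. Translating each point by $R_0$ or $R_1$, according to its label, permutes $\Xi$. Every element of $\mathcal K$ reaches $\Xi$ by a translation of size at most $2j+1$.

An element of $\mathcal K$ at distance $o(1)$ from $\Xi$ has the form $\Theta^cu$, with $u\in\Xi$ and $c=o(1)$. Indeed, a sequence in $\mathcal K$ can converge to a translate of $\xi$ only through translates of $\xi$ whose parameters converge. It can converge to $p$ only through translates of $p$, or distant translates of $\xi$, whose phases converge to that of $p$.

Let $\rho(G)\le r$, and let $y$ be a trajectory of $G$ in $\mathcal N_r$. On each time interval of fixed length, $y$ is $O(r)$-close to an element of $\mathcal K$. To find one, start from a point of $\Gamma$ near an earlier point of $y$. Hence
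$$\epsilon:=\sup_tD(\Theta^ty,\mathcal K)=o(1).$$
Let $C_j$ be a Lipschitz constant for all $\Theta^t$ with $|t|\le2j+1$. Call $(\tau,u)\in\mathbb R\times\Xi$ *good* if $D(\Theta^\tau y,u)\le C_j\epsilon$. Good pairs exist.

Let $(\tau,u)$ be good, let $i$ be the label of $u$, and put $u^+=\Theta^{R_i}u\in\Xi$. Then $\Theta^{\tau+R_i}y$ is within $C_j^2\epsilon$ of $u^+$, and within $\epsilon$ of some element of $\mathcal K$. That element equals $\Theta^c\tilde u$, with $\tilde u\in\Xi$, $c=o(1)$ and $D(\tilde u,u^+)=o(1)$. So $(\tau+R_i-c,\tilde u)$ is good. The same construction works backwards, because labels are locally constant on $\Xi$.

We obtain good pairs $(\tau_k,u_k)$, $k\in\mathbb Z$, with labels $a_k$ and $\tau_{k+1}-\tau_k=R_{a_k}+o(1)$. By (4.1), $y$ shadows $\eta_a$ within $Ce^{-\beta j}+o(1)$. This is less than $\epsilon_0$ for large $j$ and small $r$. By Theorem 6.4, $y$ is a translate of $y_a$. $\square$

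## 8. An Example: An Oscillator Coupled to Transport and Schrödinger Fields

Let $\dot z=f(z)$ be a $C^1$ equation in $\mathbb R^d$ with $Df$ bounded. Suppose that it has a hyperbolic cycle of period $1$ with a transversal homoclinic orbit. Let $\mathsf A$ generate a strongly continuous semigroup on a Banach space $Y$, such that the spectrum of $e^{\mathsf A}$ avoids the unit circle. Consider
$$\dot z=f(z)+\varepsilon g(z,w),\qquad\dot w=\mathsf Aw+\varepsilon h(z,w), \tag{8.1}$$
where $g$ and $h$ are $C^1$ on $\mathbb R^d\times Y$, with bounded derivatives.

**Theorem 8.1.** *For every large $j$ and all sufficiently small $|\varepsilon|$, statements 1–3 of Theorem 7.1 hold for (8.1). All trajectories of the horseshoe are classical solutions.*

*Proof.* Mild solutions define semiflows $G_\varepsilon$ satisfying (A1). Put $F=G_0$. Its cycle and homoclinic orbit lie in $w=0$, and its variational equation splits into a $z$-part and a $w$-part.

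Take $\beta$ small. For the part $w_{n+1}=e^{\mathsf A}w_n$, the spaces $E^\pm_m$ are the stable and unstable spectral subspaces, and there is no nonzero tempered solution on $\mathbb Z$. Thus (A2), (A3), (T1) and (T2) hold for $F$.

Gronwall's inequality, applied to (8.1) and to its variational equation, gives $\rho(G_\varepsilon)\to0$ as $\varepsilon\to0$. So Theorem 7.1 applies. A mild solution that is $C^1$ in time is classical. $\square$

For a concrete case, take
$$Y=L^2(0,\infty)\times L^2(\mathbb T;\mathbb C),\qquad \mathsf A=(\partial_x-1)\oplus(i\partial_x^2+1).$$
The maps $F^t$ are then neither injective nor compact, and the unstable subspace is infinite-dimensional. The theorem of [12] does not apply, because $F^t$ is not invertible and the system is only $C^1$.

The usual reduction to a smooth Poincaré map is not available either. At $\varepsilon=0$, the return map has second component $e^{\tau(z)\mathsf A}w$, where $\tau$ is the return time. It fails to be differentiable wherever $D\tau(z)\ne0$ and $e^{\tau(z)\mathsf A}w$ is outside the domain of $\mathsf A$.

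## 9. Appendix: Proof of Lemma 2.1

Fix $x\in X$ and $t_0>0$.

**Local boundedness.** For $i\in\mathbb N$, consider the set of $t\in(0,t_0)$ for which $F^t$ is $i$-Lipschitz on the ball $B(x,1/i)$. These sets are relatively closed and cover $(0,t_0)$. By Baire's theorem, one of them has an interior point $t_1$.

Put $\tau=t_0-t_1$. For $(t,y)$ near $(t_1,x)$, the point $F^t(y)$ is near $F^{t_1}(x)$. Therefore
$$DF^{t+\tau}(y)=DF^\tau(F^t(y))\,DF^t(y)$$
is bounded for such $(t,y)$. So $DF^t(y)$ is locally bounded on $(0,\infty)\times X$, and $F$ is jointly continuous there.

**Equicontinuity.** Put $I=[t_0/3,2t_0/3]$. Choose $C_1$ that bounds $\|DF^\tau(F^t(x))\|$ and $\|DF^t(y)\|$ for all $t,\tau\in I$ and all $y$ near $x$. Given $\epsilon>0$ and $i\in\mathbb N$, consider the set of $t\in I$ for which
$$|F^t(y+w)-F^t(y)-F^t(x+w)+F^t(x)|\le\epsilon|w|\qquad\text{whenever }|y-x|,|w|<1/i .$$
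These sets are closed and cover $I$. So one of them contains an open interval. Choose $t_1$ in that interval, and put $\tau=t_0-t_1\in I$.

For $(t,y)$ near $(t_1,x)$ we have $\|DF^t(y)-DF^t(x)\|\le\epsilon$. After shrinking the neighborhood,
$$\|DF^{t+\tau}(y)-DF^{t+\tau}(x)\|\le C_1\epsilon+C_1\|DF^\tau(F^t(y))-DF^\tau(F^t(x))\|\le2C_1\epsilon .$$
The constant $C_1$ does not depend on $\epsilon$. A finite cover of $[a,b]\times K$ now gives $r_*$, $C_0$ and $\omega$.

**Strong continuity.** By the estimate just proved, $(F^t(x+hw)-F^t(x))/h$ converges to $DF^t(x)w$ locally uniformly in $t>0$. The limit is therefore continuous in $t$. Together with the two preceding steps, this gives joint continuity in $(t,x,w)$. $\square$
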